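\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\newcommand{\Id}{\mathrm{I}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\free}{\mathrm{free}}
\newcommand{\ave}[1]{\langle #1\rangle}

\begin{document}

\title[The signed loop identities by sweeping]
      {The signed loop identities for the Ising model: a proof by sweeping}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The signed loop approach to the Ising model rests on a theorem of Kager, Lis
and Meester. It writes the generating function of even subgraphs of a graph
drawn in the plane, possibly with crossings, as the exponential of a sum over
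loops and as the square root of the Kac--Ward determinant. We give a short,
self-contained proof of this theorem in full generality. All signs are found
by moving a vertical line once across the drawing. The proof needs no
cancellation of loops, no decomposition into cycles, and no theorem on the
total turning of a closed curve.
\end{abstract}

\maketitle

\section{Introduction and main results}

Kac and Ward~\cite{KW} suggested in 1952 that the two-dimensional Ising model
could be solved by counting closed walks with signs. Kager, Lis and
Meester~\cite{KLM} developed this idea into a rigorous method, which gives the
free energy density and the two-point functions on~$\Z^2$ at every noncritical
temperature. Their central theorem is the identity
\[
  Z(x)=\exp\biggl(\sum_{r=1}^\infty f_r(x)\biggr)
      =\sqrt{\det\bigl(\Id-\Lambda(x)\bigr)}.
\]
Here $Z$ counts even subgraphs, with a factor $-1$ for each pair of crossing
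edges, $f_r$ counts signed loops of length~$r$, and $\Lambda$ is the
transition matrix of these loops. The purpose of this paper is to give a
simpler proof of this identity, which is Theorem~\ref{thm:main} below.

The difficulty is to pass from the turning angles in~$\Lambda$ to the
crossings in~$Z$. The usual route is to break a configuration into closed
curves and apply Whitney's formula~\cite{Whitney} to each of them. We instead
order the directed edges from left to right. A diagonal change of basis then
removes the angles from~$\Lambda$, and only the order remains. Each even
subgraph enters the square root of the determinant with the sign of one
permutation, and this sign can be read off the drawing from left to right.

Sections \ref{ssec:loops}--\ref{ssec:identities} contain the definitions and
statements, and end with a comparison with earlier proofs. The whole proof of
the main theorem is in Section~\ref{sec:proofs}. In Section~\ref{sec:ising} we
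recover from it the loop expansions of~\cite{KLM} for the Ising model.

\subsection{Signed loops}
\label{ssec:loops}

Let $G=(V,E)$ be a simple graph drawn in the plane with straight edges, so
that no vertex lies in the interior of an edge. Edges may cross. Each edge
carries a complex weight~$x_e$, shared by its two directions. We write
$\bar e$ for the reversal of a directed edge~$e$. A directed edge~$g$
\emph{continues}~$e$ if it starts where $e$ ends and $g\neq\bar e$. In that
case $\angle(e,g)\in(-\pi,\pi)$ is the turning angle from $e$ to~$g$.

A \emph{closed path} of $n$~steps is a sequence $(e_1,\dots,e_n)$ of directed
edges, indexed modulo~$n$, in which each $e_{j+1}$ continues~$e_j$. A
\emph{loop}~$\ell$ is a closed path up to rotation and reversal. Its
\emph{multiplicity} $m(\ell)$ is $n$ divided by the least period of the
sequence, and its \emph{sign} and \emph{weight} are
\[
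  \sgn(\ell)=-\exp\biggl(\frac i2\sum_{j=1}^n\angle(e_j,e_{j+1})\biggr),
  \qquad
  w(\ell;x)=\frac{\sgn(\ell)}{m(\ell)}\prod_{j=1}^n x_{e_j}.
\]
The angles add up to a multiple of~$2\pi$, so the sign is $\pm1$ and does not
depend on the direction of travel.

\subsection{Results for the Ising model}
\label{ssec:ising}

On a finite rectangle~$G$ in~$\Z^2$, the Ising model gives
$\sigma\in\{-1,+1\}^V$ the weight $\prod_{uv\in E}\exp(\beta\sigma_u\sigma_v)$.
The boundary spins are either free or all equal to~$+1$. We write
$Z^\free_{G,\beta}$ and $Z^+_{G,\beta}$ for the two partition functions, and
$\ave{\,\cdot\,}^\free_{G,\beta}$ and $\ave{\,\cdot\,}^+_{G,\beta}$ for the
expectations. The free energy density is given, for either boundary condition,
by $-\beta f(\beta)=\lim_{G\to\Z^2}|V|^{-1}\ln Z_{G,\beta}$.

Let $\beta_c$ be defined by $\tanh\beta_c=\exp(-2\beta_c)=\sqrt2-1$. Give all
edges of $\Z^2$ and of its dual~$\Z^{2*}$ the weight $x=\tanh\beta$ if
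$0<\beta<\beta_c$, and $x=\exp(-2\beta)$ if $\beta>\beta_c$. In both cases
$q:=(\sqrt2+1)x<1$. We need three sums of loop weights.

First, $f^\circ_r$ is the total weight of the loops of $r$~steps in~$\Z^2$
whose lexicographically least vertex is the origin.

Second, let $A=\{u\}$ or $A=\{u,v\}$ with $u\neq v$, and fix a self-avoiding
path~$\gamma$ in~$\Z^2$ from $u$ to infinity or to~$v$, respectively. Then
$f^A_r$ is the total weight of the loops of $r$~steps in~$\Z^{2*}$ that
cross~$\gamma$ an odd number of times.

Third, for $u\neq v$ let $u^*$ and~$v^*$ be centres of faces incident to $u$
and~$v$, and let $\gamma$ now be a self-avoiding path in~$\Z^{2*}$ between
them. Add $uu^*$, $\gamma$ and~$v^*v$ to~$\Z^2$, with weight~$1$ on the new
edges, and give the edges crossed by~$\gamma$ the weight~$-x$. Then
$f^{uu^*}_r$ is the total weight of the loops that use $uu^*$ exactly once and
take $r$~steps along edges of~$\Z^2$.

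\begin{theorem}[{\cite[Theorems 1.2, 1.4 and 1.6]{KLM}}]
\label{thm:ising}
Let $\beta>0$ and $\beta\neq\beta_c$.
\begin{enumerate}
\item[(a)] We have $|f^\circ_r|\leq2q^r$ and
$-\beta f(\beta)=c+\sum_r f^\circ_r$, where $c=\ln(2\cosh^2\beta)$ if
$\beta<\beta_c$ and $c=2\beta$ if $\beta>\beta_c$.
\item[(b)] If $\beta>\beta_c$, then $|f^A_r|\leq16rq^r$ and, with
$\sigma_A=\prod_{z\in A}\sigma_z$,
\[
  \ave{\sigma_A}^+_{\Z^2,\beta}:=\lim_{G\to\Z^2}\ave{\sigma_A}^+_{G,\beta}
  =\exp\biggl(-2\sum_{r=1}^\infty f^A_r\biggr).
\]
\item[(c)] If $\beta<\beta_c$ and $\exp(-2\beta^*)=\tanh\beta$, then
$|f^{uu^*}_r|\leq16q^r$ and
\[
  \lim_{G\to\Z^2}\ave{\sigma_u\sigma_v}^\free_{G,\beta}
  =\biggl(\sum_{r=1}^\infty f^{uu^*}_r\biggr)
   \ave{\sigma_{u^*}\sigma_{v^*}}^+_{\Z^{2*},\beta^*}.
\]
\end{enumerate}
\end{theorem}

The series in~(a) is a power series in~$x$, so $f$ is analytic away
from~$\beta_c$. The two-point functions in~(b) have a positive lower bound
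independent of $u$ and~$v$. Those in~(c) decay exponentially, because
$f^{uu^*}_r=0$ for $r<\|u-v\|_1$.

\subsection{Additional edges and loop length}
\label{ssec:additional}

From now on $G$ is any finite graph as in Section~\ref{ssec:loops}. As in
part~(c) above, some steps of a loop may go uncounted. Fix a set
$E_A\subset E$ of \emph{additional} edges which contains no cycle, and call
the other edges \emph{representative}. The \emph{length} of a loop is its
number of steps along representative edges. We write $f_r(x)$ for the total
weight of the finitely many loops of length~$r$.

The \emph{transition matrix} $\Lambda(x)$ is indexed by the directed
representative edges. Given two of these, $e$ and~$g$, there is at most one
sequence $e=e_0,e_1,\dots,e_k=g$ with $k\geq1$ in which each edge continues
the previous one and $e_1,\dots,e_{k-1}$ are additional. We set
\begin{equation}
  \label{eqn:Lambda}
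  \Lambda_{eg}(x)=\prod_{j=0}^{k-1}
  x_{e_j}\exp\Bigl(\frac i2\angle(e_j,e_{j+1})\Bigr)
\end{equation}
if this sequence exists, and $\Lambda_{eg}(x)=0$ otherwise. Let $\lambda_j$ be
the eigenvalues of~$\Lambda(x)$, and $\rho(x)$ its spectral radius.

\subsection{The combinatorial identities}
\label{ssec:identities}

A set $F\subset E$ is \emph{even} if all degrees in $(V,F)$ are even. Let
$C_F$ be the number of unordered pairs of edges of~$F$ that cross, and put
\[
  Z(x)=\sum_{\text{even }F\subset E}(-1)^{C_F}\prod_{e\in F}x_e.
\]

\begin{theorem}[Main theorem, {\cite[Theorem 1.9]{KLM}}]
\label{thm:main}
For all complex edge weights, $Z(x)^2=\det(\Id-\Lambda(x))$. If $\rho(x)<1$,
then $\sum_r|f_r(x)|<\infty$ and
\[
  Z(x)=\exp\biggl(\sum_{r=1}^\infty f_r(x)\biggr)
      =\sqrt{\det\bigl(\Id-\Lambda(x)\bigr)},
\]
where the root is the product of the principal values $(1-\lambda_j)^{1/2}$.
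\end{theorem}

For smaller weights, the loops can be summed in any order.

\begin{theorem}[{\cite[Theorem 1.8]{KLM}}]
\label{thm:absolute}
Let $d_e$ be the larger of the degrees of the endpoints of~$e$. If
$(d_e-1)|x_e|<1$ for all $e\in E$, then $\sum_\ell|w(\ell;x)|<\infty$ and
$Z(x)=\exp\bigl(\sum_\ell w(\ell;x)\bigr)$.
\end{theorem}

Our change of basis also gives the estimate needed on the square lattice,
which is stated for rectangles in \cite[Theorem 1.10]{KLM}.

\begin{theorem}
\label{thm:bound}
If $E_A=\emptyset$ and all degrees in~$G$ are at most~$4$, then the Euclidean
operator norm of $\Lambda(x)$ is at most $(\sqrt2+1)\|x\|_\infty$, and
\[
  |f_r(x)|\leq2|V|r^{-1}(\sqrt2+1)^r\|x\|_\infty^r.
\]
\end{theorem}

We close the introduction with the earlier proofs, and with what we take from
them. The Kac--Ward formula was studied by Sherman~\cite{Sherman}, and
rigorous proofs appear in \cite{Dolbilin,Cimasoni,KLM,Helmuth}. The proof
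in~\cite{KLM} sums over the decompositions of an even subgraph into loops,
applies Whitney's formula, and cancels all other loop configurations by a
bijection on labelled loops.

We know of three shorter proofs. Lis~\cite{Lis} treats graphs without
crossings. He shows by two cancellation lemmas for loops that the square root
of the determinant is multilinear, reduces to graphs of degree at most three,
and uses the total turning of a simple polygon. Aizenman and
Warzel~\cite{AW} allow crossings. They also prove multilinearity, and then use
loop decompositions and Whitney's formula. The proof closest to ours is that
of Chelkak, Cimasoni and Kassel~\cite{CCK}. They make the Kac--Ward matrix
skew-symmetric, expand its Pfaffian over the dimer configurations of an
auxiliary graph, and find the signs cycle by cycle, again from Whitney's
formula.

The passage to a skew-symmetric matrix by half-angle phases is taken
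from~\cite{CCK}, and goes back to Hurst and Green~\cite{HG}. Anticommuting
variables were applied to the Ising model by Berezin~\cite{Berezin} and
Samuel~\cite{Samuel}, and our nested products recall Plechko's mirror ordering
on the square lattice~\cite{Plechko}. For perfect matchings, the link between
Pfaffian signs and crossings is well known~\cite{Tesler,Fulmek}, and
Landsberg, Morton and Norine~\cite{LMN} fix such signs by ordering edges along
a curve. What we add is to let one direction in the plane determine both the
phases and the order of the variables. With this choice, a single sweep
(Proposition~\ref{pro:sweep}) gives the sign of a whole even subgraph, for all
degrees and with crossings, and replaces all the arguments about closed
curves.

\section{Proofs of the combinatorial identities}
\label{sec:proofs}

Let $T$ be the transition matrix for the choice $E_A=\emptyset$. Thus
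$T_{eg}=x_e\exp(\frac i2\angle(e,g))$ if $g$ continues~$e$, and $T_{eg}=0$
otherwise. We remove the angles from~$T$ in Section~\ref{ssec:order}, find the
sign of an even subgraph in Section~\ref{ssec:sweep}, and combine the two in
Section~\ref{ssec:expansion} to get $\det(\Id-T)=Z(x)^2$. Additional edges and
loops enter only in Section~\ref{ssec:extension}.

\subsection{Ordering the directed edges}
\label{ssec:order}

A rotation of the plane changes neither $T$ nor~$Z$. We may therefore assume
that no vertical line contains two vertices, or a vertex and a crossing point.
Let $\theta_e\in(0,2\pi)$ be the counterclockwise angle from the upward
direction to the directed edge~$e$.

Order the directed edges by their starting vertices, from left to right, and
those with a common starting vertex by increasing~$\theta$. At each vertex,
this lists \emph{first the edges pointing left, from top to bottom, and then
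the edges pointing right, from bottom to top}. We identify each $e\in E$ with
its right-pointing direction, so that $e<\bar e$ for $e\in E$.

Define skew-symmetric matrices $X$ and~$S$ by setting, for $e<g$,
\[
  X_{eg}=\begin{cases}x_e&\text{if }g=\bar e,\\0&\text{otherwise,}\end{cases}
  \qquad
  S_{eg}=\begin{cases}1&\text{if $e$ and $g$ start at the same vertex},\\
                      0&\text{otherwise.}\end{cases}
\]
Let $U$ be the diagonal matrix with entries $\exp(i\theta_e/2)$.

\begin{proposition}
\label{pro:factor}
$UTU^{-1}=XS$.
\end{proposition}

\begin{proof}
We have $(XS)_{eg}=X_{e\bar e}S_{\bar eg}$, so both sides vanish at $(e,g)$
unless $g$ continues~$e$. Suppose it does. Write $\eps(a,b)=1$ if $a<b$, and
$\eps(a,b)=-1$ if $a>b$. Then
\[
  \theta_{\bar e}=\theta_e-\pi\eps(e,\bar e)
  \qquad\text{and}\qquad
  \angle(e,g)=\theta_g-\theta_{\bar e}-\pi\eps(\bar e,g).
\]
The second equality holds because its right-hand side lies in $(-\pi,\pi)$ and
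is congruent to $\theta_g-\theta_e$ modulo~$2\pi$. Hence
\[
  (UTU^{-1})_{eg}
  =x_e\exp\Bigl(\frac{i\pi}2\bigl(\eps(e,\bar e)-\eps(\bar e,g)\bigr)\Bigr)
  =x_e\,\eps(e,\bar e)\,\eps(\bar e,g)
  =X_{e\bar e}S_{\bar eg}.\qedhere
\]
\end{proof}

\subsection{Sweeping an even subgraph}
\label{ssec:sweep}

To keep track of signs, we work in the exterior algebra with one
generator~$\xi_e$ for each directed edge. Thus $\xi_e\xi_g=-\xi_g\xi_e$, and
elements of even degree commute with everything. For $e\in E$ put
$\eta_e=\xi_e\xi_{\bar e}$. For $F\subset E$, let $\Xi_F$ be the product, in
increasing order, of the $2|F|$ generators $\xi_e$ and $\xi_{\bar e}$ with
$e\in F$.

\begin{proposition}
\label{pro:sweep}
If $F$ is even, then $\Xi_F=(-1)^{C_F}\prod_{e\in F}\eta_e$.
\end{proposition}

\begin{proof}
Erase the edges outside~$F$, and take a vertical line~$L$ which avoids all
vertices and crossing points. Let $e_1,\dots,e_k$ be the edges meeting~$L$,
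from bottom to top. Let $F_L$ be the set of edges entirely to the left of~$L$,
and $C_L$ the number of pairs of edges that cross to the left of~$L$. We claim
that the initial part of~$\Xi_F$, formed by the directed edges which start to
the left of~$L$, equals
\begin{equation}
  \label{eqn:sweep}
  (-1)^{C_L}\biggl(\prod_{e\in F_L}\eta_e\biggr)\xi_{e_1}\dotsm\xi_{e_k}.
\end{equation}
When $L$ is far to the left this says $1=1$, and when $L$ is far to the right
it is the proposition. So we move~$L$ to the right.

Suppose $L$ moves through a strip without vertices. Two edges change their
relative order in the list $e_1,\dots,e_k$ exactly when they cross in the
strip. Thus $\xi_{e_1}\dotsm\xi_{e_k}$ and $(-1)^{C_L}$ change by the same
sign, and the claim is preserved.

Now suppose $L$ moves through a thin strip with one vertex~$v$ and no crossing
point. Let $a_1,\dots,a_p$ be the edges arriving at~$v$ from the left, and
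$b_1,\dots,b_s$ those leaving to the right, both from bottom to top. By the
choice of our order, the initial part of~$\Xi_F$ is multiplied on the right by
\[
  \xi_{\bar a_p}\dotsm\xi_{\bar a_1}\,\xi_{b_1}\dotsm\xi_{b_s}.
\]
Since $F$ is even, this monomial has even degree. We may therefore move it to
the left in~\eqref{eqn:sweep}, past the generators of the edges that pass
above~$v$. It then stands directly after $\xi_{a_1}\dotsm\xi_{a_p}$, and
pairing from the middle outwards gives
\[
  \xi_{a_1}\dotsm\xi_{a_p}\,\xi_{\bar a_p}\dotsm\xi_{\bar a_1}\,
  \xi_{b_1}\dotsm\xi_{b_s}
  =\eta_{a_1}\dotsm\eta_{a_p}\,\xi_{b_1}\dotsm\xi_{b_s}.
\]
So the $a_j$ join~$F_L$ and the $b_j$ take their place in the list. This is
\eqref{eqn:sweep} for the new position of~$L$.
\end{proof}

\subsection{Expansion of the determinant}
\label{ssec:expansion}

We use Cayley's theorem that a skew-symmetric determinant is the square of a
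Pfaffian~\cite{Cayley}, in the following form. If $K$ is skew-symmetric of
even order, then $\det K$ is the square of the coefficient of the product of
all generators in $\exp\bigl(\sum_{e<g}K_{eg}\xi_e\xi_g\bigr)$. (Indeed, an
invertible substitution $\xi=M\xi'$ replaces $K$ by $M^{\mathsf T}KM$ and
multiplies this coefficient by $\det M$. This reduces the statement to direct
sums of $2\times2$ blocks, for which it is immediate.)

\begin{proposition}
\label{pro:det}
For all complex edge weights, $\det(\Id-T)=Z(x)^2$.
\end{proposition}

\begin{proof}
Both sides are polynomials, so we may assume that no $x_e$ is zero. Put
$K=S-X^{-1}$. Since $\det X=\prod_{e\in E}x_e^2$,
Proposition~\ref{pro:factor} gives
\begin{equation}
  \label{eqn:detK}
  \det(\Id-T)=\det(-XK)=\det K\prod_{e\in E}x_e^2.
\end{equation}
Moreover,
\[
  \omega:=\sum_{e<g}K_{eg}\xi_e\xi_g
  =\sum_{e\in E}x_e^{-1}\eta_e+\sum_{v\in V}\omega_v,
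\]
where $\omega_v=\sum_{j<k}\xi_j\xi_k$ if $\xi_1,\dots,\xi_d$ are the
generators of the directed edges starting at~$v$, in increasing order.

Elements $a,b$ of degree one satisfy $(1+a)(1+b)=(1+a+b)\exp(ab)$. By
induction on~$d$, it follows that
\[
  (1+\xi_1)\dotsm(1+\xi_d)=(1+\xi_1+\dots+\xi_d)\exp\omega_v.
\]
Comparing the terms of even degree, we see that $\exp\omega_v$ is the sum of
all increasing products of an even number of $\xi_1,\dots,\xi_d$.

Now expand
\[
  \exp\omega=\prod_{e\in E}(1+x_e^{-1}\eta_e)\prod_{v\in V}\exp\omega_v,
\]
with the vertices taken from left to right. In a given term, let $F$ be the
set of edges for which we choose~$1$ in the first product. For the term to
contain every generator once, the second product must supply exactly the
generators of~$\Xi_F$. It can do so if and only if $F$ is even, and then it
supplies $\Xi_F$ itself. By Proposition~\ref{pro:sweep}, the part of
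$\exp\omega$ of top degree is therefore
\[
  \sum_{\text{even }F\subset E}\Xi_F\prod_{e\in E\setminus F}x_e^{-1}\eta_e
  =Z(x)\prod_{e\in E}x_e^{-1}\eta_e.
\]
Up to sign, $\prod_{e\in E}\eta_e$ is the product of all generators. Hence
$\det K=Z(x)^2\prod_{e\in E}x_e^{-2}$, and \eqref{eqn:detK} completes the
proof.
\end{proof}

\begin{remark}
If $G$ is a single closed polygon~$\ell$, then
$\det(\Id-T)=(1+\sgn(\ell)\prod_ex_e)^2$. So Whitney's formula
$\sgn(\ell)=(-1)^{C_E}$ is a special case of Proposition~\ref{pro:det}.
\end{remark}

\subsection{Extension to additional edges and loops}
\label{ssec:extension}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $T=\bigl(\begin{smallmatrix}P&Q\\R&N\end{smallmatrix}\bigr)$, with the
representative edges first. The block~$N$ is nilpotent, because $E_A$ contains
no cycle. Definition~\eqref{eqn:Lambda} says that
$\Lambda=P+\sum_{k\geq0}QN^kR=P+Q(\Id-N)^{-1}R$. By Proposition~\ref{pro:det}
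and block elimination,
\begin{equation}
  \label{eqn:square}
  Z(x)^2=\det(\Id-T)=\det(\Id-N)\det(\Id-\Lambda)=\det(\Id-\Lambda).
\end{equation}

Next, $\tr\Lambda^r$ is a sum over the closed paths of length~$r$ that begin
with a representative edge. A loop~$\ell$ of length~$r$ gives $r/m(\ell)$ such
paths in each direction, and each contributes $-m(\ell)w(\ell;x)$. The two
directions give different paths: if $e_j=\bar e_{k-j}$ for some~$k$ and
all~$j$, then at $j=\lfloor k/2\rfloor$ we get $e_j=\bar e_j$ or
$e_j=\bar e_{j+1}$, which is impossible. Thus, as in~\cite{KLM},
\begin{equation}
  \label{eqn:trace}
  f_r(x)=-\frac1{2r}\tr\Lambda^r=-\frac1{2r}\sum_j\lambda_j^r.
\end{equation}
If $\rho(x)<1$, it follows that $\sum_r|f_r(x)|<\infty$ and that for
$t\in[0,1]$,
\[
  h(t):=\exp\biggl(\sum_{r=1}^\infty t^rf_r(x)\biggr)
       =\prod_j(1-t\lambda_j)^{1/2}.
\]
Let $x(t)$ be obtained from~$x$ by multiplying the weights of the
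representative edges by~$t$. Then $\Lambda(x(t))=t\Lambda(x)$, so
\eqref{eqn:square} shows that the continuous function $Z(x(t))/h(t)$ has
square~$1$. It equals~$1$ at $t=0$, since the only even subset of~$E_A$ is
empty. Hence $Z(x)=h(1)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:absolute}]
The statement does not involve~$E_A$, so we take $E_A=\emptyset$. By
assumption, the row sums of the matrix $|T|=(|T_{eg}|)$ are at most some
$\kappa<1$. Hence $\rho(x)\leq\kappa$. By the count that
gave~\eqref{eqn:trace}, the sum of $|w(\ell;x)|$ over the loops of $n$~steps
is $\tr(|T|^n)/(2n)\leq|E|\kappa^n$. The weights are thus absolutely summable,
and Theorem~\ref{thm:main} applies.
\end{proof}

\section{Proofs of the results for the Ising model}
\label{sec:ising}

This section follows the plan of \cite[Section~3]{KLM}. It is shortened by the
factorization in Proposition~\ref{pro:factor}, and by the fact that
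\eqref{eqn:square} holds for all weights.

\subsection{Bound on the operator norm}

\begin{proof}[Proof of Theorem~\ref{thm:bound}]
The matrix~$U$ is unitary and $\|X\|=\|x\|_\infty$, so
Proposition~\ref{pro:factor} gives $\|T\|\leq\|S\|\,\|x\|_\infty$. The
matrix~$S$ is block diagonal, and each block is a principal submatrix of the
skew-symmetric $4\times4$ matrix with ones above the diagonal. That matrix is
normal, and its characteristic polynomial $\lambda^4+6\lambda^2+1$ has the
roots $\pm i(\sqrt2\pm1)$. Hence $\|S\|\leq\sqrt2+1$. The bound on~$f_r$
follows from~\eqref{eqn:trace}, since $T$ has at most $4|V|$ rows.
\end{proof}

\subsection{Free energy density and correlations}

Let $G$ be a rectangle in~$\Z^2$, and $G^*$ the rectangle in~$\Z^{2*}$ formed
by the centres of its bounded faces. We indicate the graph by a subscript on
$Z$ and~$f_r$, and write $x'$ for the weights obtained from~$x$ by changing
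the sign on the edges that cross~$\gamma$.

We use the two classical expansions. For $x=\tanh\beta$, multiplying out
$\exp(\beta\sigma_u\sigma_v)=(1+x\sigma_u\sigma_v)\cosh\beta$ over the edges
gives
\begin{equation}
  \label{eqn:high}
  Z^\free_{G,\beta}=2^{|V|}(\cosh\beta)^{|E|}Z_G(x),\qquad
  Z_G(x)\ave{\sigma_u\sigma_v}^\free_{G,\beta}=\sum_{\delta F=\{u,v\}}x^{|F|},
\end{equation}
where $\delta F$ is the set of vertices of odd degree in $F\subset E$. For
$x=\exp(-2\beta)$, recording the dual edges between unequal spins gives
\begin{equation}
  \label{eqn:low}
  Z^+_{G,\beta}=\exp(\beta|E|)Z_{G^*}(x),\qquad
  \ave{\sigma_A}^+_{G,\beta}=\frac{Z_{G^*}(x')}{Z_{G^*}(x)}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:ising}]
By Theorem~\ref{thm:bound}, the transition matrices for $x$ and~$x'$ have norm
at most $q<1$ on every finite subgraph of $\Z^2$ or~$\Z^{2*}$. So
Theorem~\ref{thm:main} applies to all of them.

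(a) We have $\ln Z_G(x)=\sum_rf_{G,r}(x)$. Sort the loops by their least
vertex. Every vertex at distance more than~$r$ from the boundary
contributes~$f^\circ_r$ to $f_{G,r}(x)$, and the other $o(|V|)$ vertices
contribute amounts bounded in terms of~$r$. Thus
$f_{G,r}(x)/|V|\to f^\circ_r$. Since $|f_{G,r}(x)|/|V|\leq2q^r$, dominated
convergence gives $|V|^{-1}\ln Z_G(x)\to\sum_rf^\circ_r$. The same holds
for~$G^*$. Now use \eqref{eqn:high}, \eqref{eqn:low} and $|E|/|V|\to2$.

(b) For a finite subgraph~$H$ of~$\Z^{2*}$, put
$a_r(H)=\frac12\bigl(f_{H,r}(x)-f_{H,r}(x')\bigr)$. This is the total weight
of the loops of $r$~steps in~$H$ that cross~$\gamma$ an odd number of times,
and by~\eqref{eqn:low},
\[
  \ave{\sigma_A}^+_{G,\beta}=\exp\biggl(-2\sum_{r=1}^\infty a_r(G^*)\biggr).
\]
Each such loop winds around a point of~$A$. It therefore lies in the
graph~$H_r$ spanned by the at most $8r^2$ dual vertices within distance~$r$
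of~$A$. So $a_r(G^*)=a_r(G^*\cap H_r)$ equals $f^A_r$ for large~$G$, and has
modulus at most $16rq^r$ by Theorem~\ref{thm:bound}. Dominated convergence
gives~(b).

(c) Let $G_\gamma$ be $G$ together with the additional edges $uu^*$, $v^*v$
and those of~$\gamma$. Use the weights~$x'$ on~$G$, the weight~$t$ on~$uu^*$,
and the weight~$1$ on the other additional edges. An even set in~$G_\gamma$ is
either an even set in~$G$, or consists of all additional edges and a set
$F\subset E$ with $\delta F=\{u,v\}$. In the second case the crossing signs
cancel the signs in~$x'$. The transition matrix of~$G_\gamma$ is $\Lambda+tB$,
where $\Lambda=\Lambda(x')$ is that of~$G$, and $B$ has at most $32$ nonzero
entries, each of modulus~$x$. By \eqref{eqn:square} and~\eqref{eqn:high},
\[
  \Bigl(Z_G(x')+tZ_G(x)\ave{\sigma_u\sigma_v}^\free_{G,\beta}\Bigr)^2
  =\det(\Id-\Lambda-tB).
\]
Since $\|\Lambda\|\leq q<1$, we may take logarithmic derivatives at $t=0$,
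which gives
\[
  \ave{\sigma_u\sigma_v}^\free_{G,\beta}
  =\frac{Z_G(x')}{Z_G(x)}
   \sum_{r=1}^\infty\Bigl(-\frac12\tr\bigl(B\Lambda^{r-1}\bigr)\Bigr).
\]
The $r$th term has modulus at most $16xq^{r-1}\leq16q^r$.
By~\eqref{eqn:trace} it is the coefficient of~$t$ in $f_{G_\gamma,r}$, which
is $f^{uu^*}_r$ for large~$G$. The ratio in front is~$1$ if $u^*=v^*$.
Otherwise it tends to $\ave{\sigma_{u^*}\sigma_{v^*}}^+_{\Z^{2*},\beta^*}$, by
\eqref{eqn:low} and part~(b) on the dual lattice. Dominated convergence
gives~(c).
\end{proof}

\end{document}
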